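\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}

\newcommand{\ot}{\otimes}
\newcommand{\MD}{\mathfrak{D}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bs}{{\bm{\sigma}}}
\newcommand{\br}{{\mathbf{r}}}
\newcommand{\bz}{{\mathbf{0}}}
\newcommand{\bt}{{\mathbf{t}}}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Rotationally invariant multipartite states:\\ all cases in which PPT implies separability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study states of $K$ pairs of particles with arbitrary spins which are invariant under an independent rotation of each pair. For every distribution of the $2K$ particles among parties we decide whether positivity of the partial transposes (PPT) implies separability. For $K=1$ this settles the case of odd dimensions left open by Augusiak and Stasi\'nska. For $K>1$ it corrects and extends the criterion of Chru\'sci\'nski and Kossakowski. That criterion fails for spin~1, and we find the exact one: multi-PPT states correspond to no-signalling boxes, and fully separable states to local boxes.
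\end{abstract}

\section{Introduction}

Symmetry is one of the few tools that make the separability problem tractable. For the best known symmetric families the Peres test \cite{Peres} gives the whole answer. A Werner state \cite{Werner}, invariant under $U\ot U$, or an isotropic state \cite{Horodecki}, invariant under $U\ot\overline U$, is separable iff it has a positive partial transpose (PPT). Vollbrecht and Werner \cite{VW} developed a scheme for other local groups, among them the rotation group. For two particles with spins $j_A\le j_B$ rotational invariance means that
\begin{equation}\label{inv1}
 [\,\MD^{(j_A)}(R)\ot\MD^{(j_B)}(R)\,,\,\rho\,]=0
\end{equation}
for all rotations $R$, where $\MD^{(j)}$ is the spin-$j$ representation.

For these states PPT implies separability if $j_A=1/2$ \cite{Schliemann}, and if $j_A=1$ and $j_B$ is an integer \cite{VW,Breuer2}. Breuer found entangled PPT states for $j_A=1$ with half-integer $j_B$ \cite{Breuer2} and for $j_A=j_B=3/2$ \cite{Breuer1}. Augusiak and Stasi\'nska \cite{AS} found them for all half-integer $j_A\ge3/2$. They left open the case of integer $j_A\geq2$, and we are not aware of a later solution.

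Chru\'sci\'nski and Kossakowski \cite{CK}, following their work on unitary and orthogonal symmetry \cite{I,II}, introduced a multipartite version of (\ref{inv1}). It involves $K$ pairs $(A_i,B_i)$, each rotated independently:
\begin{equation}\label{invK}
 \Big[\,\bigotimes_{i=1}^K\MD^{(j_{A_i})}(R_i)\ot\MD^{(j_{B_i})}(R_i)\,,\,\rho\,\Big]=0\ .
\end{equation}
Their Theorem 2 concerns identical pairs with $j_A=1/2$, or with $j_A=1$ and integer $j_B$. It asserts, for every $K$, that $\rho$ is fully separable iff all its partial transposes are positive. It also asserts that $\rho$ is separable across $A_1\ldots A_K|B_1\ldots B_K$ iff it is PPT across this cut.

In the present paper we allow arbitrary spins and an arbitrary partition of the $2K$ particles into parties, and we find all cases in which PPT implies separability (Theorem \ref{main}). The answer is a condition on the graph formed by the parties and the pairs they share. It shows that the assertions of \cite{CK} hold only in part. The first one fails for $j_A=1$, $K\ge2$. The second one fails for $j_A=1$, $K\geq 2$, and for $j_A=1/2$, $K\ge3$. For $j_A=1$ and integer $j_B$ we replace the first assertion by an exact criterion in terms of Bell inequalities (Theorem \ref{bell}). We also construct invariant PPT states whose Schmidt number is at least about half of the smaller local dimension.

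Several ingredients come from earlier work. Johnston and Lovitz \cite{JL} perturb the projector onto the maximal total spin by a generic vector, and obtain PPT states of almost maximal Schmidt number. We perturb the same projector. Their states are not invariant and their dimension count does not cover invariant perturbations, so we adapt instead the antisymmetrization argument of Sindici and Piani \cite{SP} and of P\'al and V\'ertesi \cite{PV} (see also \cite{Park}). The failure for spin 1 is an instance of the difference between the minimal and the maximal tensor product of cones \cite{Barrett,ALPP}.

Section \ref{TWO} treats a single pair. Section \ref{MULTI} contains the multipartite classification and the criterion for spin 1. Section \ref{CONC} gives the conclusions. The technical parts of the proofs are in three appendices.

\section{Rotationally invariant bipartite states}\label{TWO}

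\subsection{Werner-like states}

Let $1/2\le j_A\le j_B$ and $d_A=2j_A+1$. Denote by $Q_r$, $r=0,\ldots,2j_A$, the projector onto the total spin $J=j_A+j_B-r$, and put $\widetilde Q_r=Q_r/\Tr\,Q_r$. The states satisfying (\ref{inv1}) are
\begin{equation}
 \rho=\sum_r q_r\,\widetilde Q_r\ ,\qquad q_r\ge0\ ,\qquad \sum_r q_r=1\ .
\end{equation}
The average over rotations, or twirl, is $\mathbb T(\rho)=\sum_r\Tr(\rho\,Q_r)\widetilde Q_r$. It preserves separability.

The operator $S=\mathbf J_A\cdot\mathbf J_B$ takes different values on the ranges of different $Q_r$, so every invariant operator is a polynomial in $S$. On the range of $Q_0$ one has $S=j_Aj_B$. Hence, if a product of unit vectors $u\ot w$ lies in this range, then
\begin{equation}\label{coh}
 \<u|\mathbf J_A|u\>\cdot\<w|\mathbf J_B|w\>=j_Aj_B\ .
\end{equation}
The two vectors in (\ref{coh}) have lengths at most $j_A$ and $j_B$. Therefore $u$ and $w$ are the states of maximal spin along a common axis, and each determines the other up to a phase.

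\subsection{PPT states}

As in \cite{Breuer1,Breuer2} we replace the transposition by the unitarily equivalent time reversal $\vartheta(Y)=VY^TV^\dag$, where $V|j,m\>=(-1)^{j-m}|j,-m\>$. It reverses the order of products and maps $\mathbf J$ to $-\mathbf J$. Thus $\vartheta\ot\vartheta$ fixes $S$, and with it every invariant operator. On invariant operators, the time reversal of $A$ and that of $B$ therefore define one and the same involution $\Theta$. It satisfies $\Tr(Y\,\Theta Z)=\Tr(Z\,\Theta Y)$, and $\rho$ is PPT iff $\Theta\rho\ge0$.

The two states
\begin{equation}
 v_0=\widetilde Q_0\ ,\qquad v_1=\Theta v_0
\end{equation}
are separable, since they are the twirls of $|j_A,j_A\>\ot|j_B,\pm j_B\>$. The standard formula for the Clebsch--Gordan coefficients of these vectors \cite{Edmonds} gives
\begin{equation}\label{v1}
 v_1=\sum_r\frac{(2j_A)!\,(2j_B)!}{r!\,(2j_A+2j_B+1-r)!}\,Q_r\ \ge\ \lambda I\ ,\qquad
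 \lambda=\frac{(2j_A)!\,(2j_B)!}{(2j_A+2j_B+1)!}\ .
\end{equation}
This bound also appears in \cite{Louvet,JL}. It shows that all invariant states close to $v_0$ are PPT.

\subsection{Separability}

Some of these states are entangled. Recall that the Schmidt number SN of a state is the least $k$ such that the state is a mixture of vectors of Schmidt rank at most $k$ \cite{SN}.

\begin{theorem}\label{single}
Let $r\le2j_A$ be odd and let $0<p\le\lambda$. Then $\rho=(1-p)\widetilde Q_0+p\,\widetilde Q_r$ is PPT and ${\rm SN}(\rho)\ge(r+1)/2$. In particular, entangled invariant PPT states exist for all $j_B\ge j_A\ge3/2$.
\end{theorem}

This is the case $K=1$ of Theorem \ref{schmidt} below, where the bound on SN is proved for all $0<p\le1$.

The smallest case left open in \cite{AS} is $j_A=j_B=2$. Take $r=3$. On the subspaces $J=4,3,2,1,0$, the eigenvalues follow from (\ref{v1}) and from the $6$-$j$ formula for $\Theta$ \cite{Breuer1,CK}:
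\[
 \Theta\widetilde Q_0:\ \ \tfrac1{630},\ \tfrac1{70},\ \tfrac2{35},\ \tfrac2{15},\ \tfrac15\ ,\qquad\quad
 \Theta\widetilde Q_3:\ \ \tfrac2{15},\ 0,\ -\tfrac1{10},\ \tfrac16,\ -\tfrac15\ .
\]
So $(1-p)\widetilde Q_0+p\,\widetilde Q_3$ is PPT and entangled exactly for $0<p\le4/11$.

\subsection{Special cases: $j_A=1/2$ and $j_A=1$}

Let $j_A=1/2$ and $d=2j_B+1$. Then (\ref{v1}) reads $v_1=\frac1d\widetilde Q_0+\frac{d-1}d\widetilde Q_1$. The basis dual to $v_0,v_1$ is
\begin{equation}\label{C}
 C_1=\frac d{d-1}\,Q_1\ ,\qquad C_0=\Theta C_1\ ,\qquad \Tr(C_sv_t)=\delta_{st}\ ,
\end{equation}
and one has $Q_0=C_0+C_1/d$.

Now let $j_A=1$ and let $j_B=j$ be an integer. Then $S=jQ_0-Q_1-(j+1)Q_2$, and so
\[
 Q_1=-\frac{(S-j)(S+j+1)}{j(j+1)}\ ,\qquad Q_2=\frac{(S-j)(S+1)}{j(2j+1)}\ .
\]
The commutation relations of the spin operators give $\Theta S=-S$ and $\Theta(S^2)=S^2+S$. Define four operators $W_{o|x}$, $o,x\in\{0,1\}$, by
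\begin{equation}\label{W}
\begin{aligned}
 W_{1|0}&=(j+1)\,Q_1\ ,&\qquad W_{1|1}&=\Theta W_{1|0}=W_{1|0}+S/j\ ,\\
 W_{0|1}&=\frac{2j+1}{2j-1}\,Q_2\ ,&\qquad W_{0|0}&=\Theta W_{0|1}=W_{0|1}+S/j\ .
\end{aligned}
\end{equation}
They span the three-dimensional space of invariant operators and satisfy
\begin{equation}\label{N}
 W_{0|0}+W_{1|0}=W_{0|1}+W_{1|1}=N\ ,\qquad
 N=Q_0+\frac{j^2+j-1}{j}\,Q_1+\frac{Q_2}{j(2j-1)}>0\ .
\end{equation}
For $j=1$ one has $N=I$.

\section{Multipartite SO(3) symmetric states}\label{MULTI}

\subsection{Werner-like family}

Consider $K$ pairs with spins $1/2\le j_{A_i}\le j_{B_i}$. A state is called invariant if it satisfies (\ref{invK}). Such a state has the form
\begin{equation}
 \rho=\sum_\br q_\br\,\widetilde Q_\br\ ,\qquad Q_\br=Q_{r_1}\ot\ldots\ot Q_{r_K}\ ,
\end{equation}
where the $i$th factor acts on the $i$th pair. The twirl is now taken over each pair. The isotropic-like and $\bs$-invariant families of \cite{CK} arise from this one by applying $V$ to single particles. All our results therefore hold for them too.

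For a binary $K$-vector $\bs$ put $\Theta^\bs=\Theta^{\sigma_1}\ot\ldots\ot\Theta^{\sigma_K}$. An invariant state is {\it multi-PPT} if $\Theta^\bs\rho\ge0$ for all $\bs$.

Let the $2K$ particles be distributed among parties. A state is {\it separable} if it is a mixture of vectors which are products over the parties. It is {\it PPT} if it stays positive under the transposition of any set of parties. On invariant states, the time reversal of a set of parties acts as $\Theta^\bs$, where $\sigma_i=1$ iff exactly one particle of the $i$th pair is in this set. We call such a vector $\bs$ a {\it cut}. Cuts are closed under addition mod 2, denoted by $\oplus$. We say that {\it PPT is sufficient} if every invariant PPT state is separable.

The set of all pairs shared by two given parties, if not empty, will be called a {\it link}. The parties and the links are the vertices and the edges of a graph. A pair held entirely by one party belongs to no link. If the graph is a forest, that is, has no cycles, then the indicator vector of each link is a cut.

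\subsection{Reductions}\label{RED}

Tracing out a pair preserves invariance, separability and the PPT property. So does adding a pair in the maximally mixed state. Suppose that a subsystem, obtained by removing some pairs, has an invariant PPT state which is not separable. Adding the missing pairs in the maximally mixed state then gives such a state of the whole system. To show that PPT is not sufficient, it is therefore enough to show it for a subsystem.

\subsection{PPT states of a single link}

Let $\lambda_i$ be the constant (\ref{v1}) of the $i$th pair, and write $|\br|=\sum_ir_i$.

\begin{theorem}\label{schmidt}
Let all $K$ pairs be shared by the same two parties. For $0<p\le1$ put
\begin{equation}\label{rhor}
 \rho_\br(p)=(1-p)\,\widetilde Q_\bz+p\,\widetilde Q_\br\ .
\end{equation}
This state is PPT if $p\le\prod_i\lambda_i$. If $|\br|$ is odd, then
\begin{equation}\label{SNb}
 {\rm SN}(\rho_\br(p))\ \ge\ \frac12\prod_{i=1}^K(r_i+1)\ .
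\end{equation}
\end{theorem}

The proof is in Appendix A. If $\sum_i2j_{A_i}\ge3$ we may choose $|\br|=3$. The product in (\ref{SNb}) is then at least 4, so PPT is not sufficient. For identical pairs, the largest admissible $\br$ gives invariant PPT states with
\[
 {\rm SN}\ge\tfrac12\,d_A^K\quad(2Kj_A\ \mbox{odd})\ ,\qquad
 {\rm SN}\ge\tfrac12\,d_A^{K-1}(d_A-1)\quad(2Kj_A\ \mbox{even})\ .
\]

For example, take three pairs of qubits and $\br=(1,1,1)$. Here $\Theta\widetilde Q_0=\frac12(\widetilde Q_0+\widetilde Q_1)$ and $\Theta\widetilde Q_1=\frac12(3\widetilde Q_0-\widetilde Q_1)$. The weights of the partial transpose of (\ref{rhor}) are $\frac18[\,1-p+(-1)^s3^{3-s}p\,]$ with $s=0,\ldots,3$. Hence the state is PPT and entangled across $A_1A_2A_3|B_1B_2B_3$ for $0<p\le1/10$. This contradicts the second assertion of \cite{CK}.

Theorem \ref{schmidt} leaves only links with $\sum_i2j_{A_i}\le2$. We call a link {\it simple} if it consists of one pair with $j_A=1/2$. We call it {\it square} if it consists of
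\begin{enumerate}
\item[(a)] one pair with $j_A=1$ and integer $j_B$, or
\item[(b)] two pairs with $j_A=1/2$ and the same $j_B$, where $A_1$ and $A_2$ belong to the same party.
\end{enumerate}
The name is explained by the next lemma. Let $\mathcal B$ be the three-dimensional space of real tables $P(o|x)$, $o,x\in\{0,1\}$, such that $\sum_oP(o|0)=\sum_oP(o|1)$. Its nonnegative normalized elements form a square. The vertices are the deterministic tables $P(o|0)=\delta_{oa}$, $P(o|1)=\delta_{ob}$.

\begin{lemma}\label{square}
For a system consisting of one square link, PPT is sufficient. Moreover, there are invariant Hermitian operators $W_{o|x}$, and a real space $\mathcal L$ of invariant Hermitian operators, with the following properties.
\begin{enumerate}
\item Each $W_{o|x}$ is positive or has a positive partial transpose, and $\sum_oW_{o|0}=\sum_oW_{o|1}$.
\item The map $\rho\mapsto\Tr(\rho\,W_{o|x})$ is an isomorphism of $\mathcal L$ onto $\mathcal B$. The deterministic tables are the images of positive separable operators $\omega_{ab}$.
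\item If $Y$ is positive or has a positive partial transpose, then on $\mathcal L$ the functional $\Tr(\,\cdot\,Y)$ is a nonnegative combination of the functionals $\Tr(\,\cdot\,W_{o|x})$.
\end{enumerate}
For type (a) the $W_{o|x}$ are given by (\ref{W}), and $\mathcal L$ contains all invariant Hermitian operators.
\end{lemma}

The proof is in Appendix B. Sufficiency for type (a) is due to Breuer \cite{Breuer2}. Type (b) extends the example of two Werner pairs in \cite{VW}.

\subsection{Separability}

Three more obstructions are needed. The first is established in Appendix A, and the other two in Appendix C.

\begin{lemma}\label{obs}
PPT is not sufficient for the following systems:
\begin{enumerate}
\item a link which consists of two pairs with $j_A=1/2$ and is not square;
\item a cycle of $L\ge3$ links, each consisting of one pair, with arbitrary spins;
\item two distinct square links, with or without a common party.
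\end{enumerate}
\end{lemma}

We can now state the main result.

\begin{theorem}\label{main}
Consider any number of pairs with arbitrary spins, distributed among parties in any way. Every invariant PPT state is separable if and only if
\begin{enumerate}
\item[(i)] the graph of links is a forest,
\item[(ii)] every link is simple or square, and
\item[(iii)] at most one link is square.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that PPT is sufficient. By Section \ref{RED} it is sufficient for every subsystem. By Theorem \ref{schmidt}, each link is either one pair with $j_A\le1$ or two pairs with $j_A=1/2$. One pair with $j_A=1$ and half-integer $j_B$ has entangled invariant PPT states \cite{Breuer2}. Together with part 1 of Lemma \ref{obs} this gives (ii). Part 3 gives (iii). If the graph had a cycle, we could keep one pair from each of its links and contradict part 2. This gives (i).

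Conversely, assume (i)--(iii), and let $\rho$ be invariant and PPT. Let $\mathcal S$ be the set of pairs which form simple links, and $\mathcal I$ the set of pairs held by a single party. Expand $\rho$ as
\begin{equation}\label{expand}
 \rho=\sum_{\mathbf s,\br}\ \bigotimes_{i\in\mathcal S}v_{s_i}\ot\bigotimes_{i\in\mathcal I}\widetilde Q_{r_i}\ot\rho_{\mathbf s\br}\ .
\end{equation}
Here $\rho_{\mathbf s\br}$ is an invariant operator on the square link, or a number if there is no such link. By (\ref{C}), $\rho_{\mathbf s\br}$ is a positive multiple of
\[
 \Tr_{\mathcal S\cup\mathcal I}\Big[(\Theta^\bs\rho)\,\Big(\bigotimes_{i\in\mathcal S}Q_1\ot\bigotimes_{i\in\mathcal I}Q_{r_i}\ot I\Big)\Big]\ ,
\]
where $\sigma_i=1-s_i$ for $i\in\mathcal S$ and $\sigma_i=0$ otherwise. By (i) this $\bs$ is a cut, so $\rho_{\mathbf s\br}\ge0$. Adding to $\bs$ the indicator of the square link gives another cut, so $\rho_{\mathbf s\br}$ is also PPT. By Lemma \ref{square} it is separable. Thus every term in (\ref{expand}) is separable.
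\end{proof}

If every particle is a party, the graph consists of $K$ disjoint links and PPT means multi-PPT. For the partition $A_1\ldots A_K|B_1\ldots B_K$ there is a single link. This gives the correct form of Theorem 2 of \cite{CK}, now for all spins.

\begin{corollary}\label{cor}
Consider $K$ identical pairs with spins $j_A\le j_B$.
\begin{enumerate}
\item For $K=1$, PPT implies separability iff $j_A=1/2$, or $j_A=1$ and $j_B$ is an integer.
\item For $K\ge2$, multi-PPT implies full separability iff $j_A=1/2$.
\item For $K\ge2$, PPT across $A_1\ldots A_K|B_1\ldots B_K$ implies separability across this cut iff $j_A=1/2$ and $K=2$.
\end{enumerate}
\end{corollary}

\subsection{Special case: $j_A=1$}

Let every pair have $j_A=1$ and integer $j_B$, which may depend on the pair. Using (\ref{W}) and (\ref{N}), assign to an invariant state the array
\begin{equation}\label{box}
 P_\rho(\mathbf o|\mathbf x)=\frac{\Tr\big(\rho\;W_{o_1|x_1}\ot\ldots\ot W_{o_K|x_K}\big)}{\Tr(\rho\;N\ot\ldots\ot N)}\ .
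\end{equation}
We regard it as a table of probabilities for $K$ observers, each with a binary setting $x_i$ and a binary outcome $o_i$. A {\it no-signalling box} is a nonnegative normalized array such that, for each $i$, the sum over $o_i$ does not depend on $x_i$. A box is {\it local} if it is a mixture of products of deterministic tables. It is {\it quantum} if it arises from local measurements on a finite-dimensional $K$-partite state.

\begin{theorem}\label{bell}
The map $\rho\mapsto P_\rho$ is a bijection from the invariant multi-PPT states onto the no-signalling boxes. An invariant state is fully separable iff $P_\rho$ is a local box. If all spins equal 1, it is separable for the partition $A_1|\ldots|A_K|B_1\ldots B_K$ iff $P_\rho$ is a quantum box.
\end{theorem}

\begin{proof}
By Lemma \ref{square}, the numerator of (\ref{box}) is an isomorphism from the invariant Hermitian operators onto $\mathcal B^{\ot K}$. This is the space of real arrays obeying the no-signalling conditions. In particular, $P_\rho$ determines the state $\rho$.

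Each $W_{o|x}$ is a positive multiple of some $Q_r$ or $\Theta Q_r$, so $P_\rho\ge0$ if $\rho$ is multi-PPT. Conversely, by property 3 of Lemma \ref{square}, each $Q_r$ and each $\Theta Q_r$ is a nonnegative combination of the $W_{o|x}$. Hence the preimage of a no-signalling box satisfies $\Theta^\bs\rho\ge0$ for all $\bs$. This proves the first claim.

A vector which is a product over all particles gives a product of nonnegative tables, hence a local box. Conversely, a product of deterministic tables is the image of a product of separable operators $\omega_{ab}$. This proves the second claim.

Now let all spins be 1, so that $N=I$. Then $W_{0|0}=I-2Q_1$ is the flip operator, and $W_{0|1}=\Theta W_{0|0}$. Use the Cartesian basis $e_1,e_2,e_3$, in which $\vartheta$ is the transposition. For a unit vector $\phi$ of particle $A$ one finds
\begin{equation}\label{meas}
 \<\phi|W_{0|0}|\phi\>=|\phi\>\<\phi|\ ,\qquad \<\phi|W_{0|1}|\phi\>=|\overline\phi\>\<\overline\phi|
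\end{equation}
as operators on particle $B$. Thus $\phi_1\ot\ldots\ot\phi_K\ot\chi$ gives the box obtained by measuring the projectors (\ref{meas}) on the state $\chi$ of $B_1\ldots B_K$. Mixtures of such boxes are quantum.

For the converse we use the standard reduction to blocks (see \cite{Masanes}). Any quantum box can be realized with projective measurements. By Jordan's lemma, each observer's space splits into blocks which are invariant under both outcome-0 projectors. A block is either one-dimensional, or two-dimensional with both projectors of rank one. The box is a mixture of boxes realized on single blocks. Each block can be enlarged to $\mathbb C^3$ so that both projectors have rank one. Such a pair of projectors is determined up to a unitary by its overlap. For $\phi=\cos t\,e_1+i\sin t\,e_2$ one has $|\<\phi|\overline\phi\>|=|\cos2t|$, so (\ref{meas}) realizes every overlap. Hence the box is that of a mixture of twirled vectors $\phi_1\ot\ldots\ot\phi_K\ot\chi$.
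\end{proof}

For $K=2$, a no-signalling box is local iff it satisfies the eight CHSH inequalities \cite{Fine}. Put $Z_x=W_{0|x}-W_{1|x}$. Then $\rho$ is fully separable iff it is multi-PPT and
\begin{equation}\label{CHSH}
 \Big|\sum_{x,x'}(-1)^{(x+a)(x'+b)}\,\Tr(\rho\,Z_x\ot Z_{x'})\Big|\ \le\ 2\,\Tr(\rho\,N\ot N)\ ,\qquad a,b\in\{0,1\}\ .
\end{equation}
The Popescu--Rohrlich box \cite{PR},
\begin{equation}\label{PRbox}
 P(o,o'|x,x')=\tfrac12\,\delta_{o\oplus o',\,xx'}\ ,
\end{equation}
violates (\ref{CHSH}) for $a=b=0$, with the value 4 in place of 2. For four spin-1 particles it corresponds to the state $\rho_{\rm PR}$ with weights
\begin{equation}
 (q_{r_1r_2})=\frac1{24}\left(\begin{array}{ccc}7&3&4\\3&3&0\\4&0&0\end{array}\right)\ ,\qquad r_1,r_2=0,1,2\ .
\end{equation}
This state is multi-PPT and not fully separable, which contradicts the first assertion of \cite{CK}.

The gap grows exponentially with $K$. For even $K$, the product of $K/2$ CHSH expressions equals $2^K$ on $\rho_{\rm PR}^{\ot K/2}$. On fully separable states its modulus is at most $2^{K/2}$. Hence $p\,\rho_{\rm PR}^{\ot K/2}+(1-p)\,\omega$ is not fully separable whenever $\omega$ is fully separable and $p>2/(2^{K/2}+1)$.

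\section{Conclusions}\label{CONC}

We have determined, for all spins and all partitions, when the PPT conditions characterize separability of states with the symmetry (\ref{invK}). They do so exactly for a forest of simple links with at most one link replaced by a square one. For $j_A=1$ and integer $j_B$, the conditions missing for full separability are the Bell inequalities with two settings and two outcomes per observer. For equal spins $1/2$ and $1$ our families coincide with the $U(2)$ and $O(3)$ families of \cite{I,II}, so the counterexamples apply to those as well.

The result has a dual form. For a given symmetry, PPT is sufficient iff all covariant positive maps are decomposable \cite{PJPY}. Part 1 of Corollary \ref{cor} therefore lists all pairs of spins for which every rotationally covariant positive map is decomposable. The cases $j_A=1/2$ and $j_A=j_B=1$ were treated directly in \cite{Chang}.

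Apart from Theorem \ref{bell}, we have not described the separable set in the cases where PPT is not sufficient. It also remains open whether invariant PPT states can have a Schmidt number close to the local dimension, as the states of \cite{JL} do.

\section*{Appendix A}
\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Theorem \ref{schmidt} and part 1 of Lemma \ref{obs}.

Put $\Lambda=\prod_i\lambda_i$ and note that $\Lambda\le1/2$. By (\ref{v1}), the partial transpose of $\widetilde Q_\bz$ is at least $\Lambda I$. The partial transpose of any state is at least $-I/2$, as follows from the Schmidt decomposition of pure states. Since $(1-p)\Lambda\ge p/2$ for $p\le\Lambda$, the state (\ref{rhor}) is PPT in this range.

Let the $i$th pair have spin $k_i/2$ at the first party and spin $l_i/2$ at the second. Label the basis vectors $|j,m\>$ by the integer $j-m$. The bases of the two parties are then labelled by multi-indices $\alpha$ and $\beta$, which we compare componentwise. To a vector $\Psi$ assign the matrix
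\begin{equation}
 M_{\alpha\beta}=\<\alpha,\beta|\Psi\>\,\prod_i\binom{k_i}{\alpha_i}^{-1/2}\binom{l_i}{\beta_i}^{-1/2}\ .
\end{equation}
Its rank is the Schmidt rank of $\Psi$.

For one pair, the range of $Q_0$ is spanned by the vectors $\sum_{\alpha+\beta=s}\binom k\alpha^{1/2}\binom l\beta^{1/2}|\alpha,\beta\>$. The highest weight vector $\xi_r$ in the range of $Q_r$ is a combination of the vectors $|\alpha,r-\alpha\>$, $\alpha=0,\ldots,r$. The equation $J_+\xi_r=0$ shows that its coefficients are nonzero and alternate in sign. All other weight vectors in this range have $\alpha+\beta>r$.

Take tensor products over the pairs, and let $\xi_\br=\bigotimes_i\xi_{r_i}$. For $\Psi$ in the range of $Q_\bz+Q_\br$ we obtain
\begin{equation}\label{Hankel}
 M_{\alpha\beta}=h_{\alpha+\beta}+G_{\alpha\beta}\ ,
\end{equation}
where the first term depends only on $\alpha+\beta$, and
\begin{equation}\label{G}
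 G_{\alpha\beta}=0\ \ \mbox{unless}\ \ \alpha+\beta\ge\br\ ,\qquad
 G_{\alpha,\br-\alpha}=(-1)^{|\alpha|}\,\kappa_\alpha\,z\ .
\end{equation}
Here $z=\<\xi_\br|\Psi\>$, and the $\kappa_\alpha$ are positive constants.

Every decomposition of $\rho_\br(p)$ into pure states consists of vectors in the range of $Q_\bz+Q_\br$. At least one of them has $z\ne0$, because $\<\xi_\br|\rho_\br(p)|\xi_\br\>>0$. For this vector, let $M'$ be the square submatrix of $M$ with $\bz\le\alpha,\beta\le\br$, and put $D=M'-M'^T$. The term $h_{\alpha+\beta}$ cancels in $D$. By (\ref{G}), $D_{\alpha,\br-\gamma}=0$ unless $\alpha\ge\gamma$. For odd $|\br|$ one also has
\[
 D_{\alpha,\br-\alpha}=(-1)^{|\alpha|}\,(\kappa_\alpha+\kappa_{\br-\alpha})\,z\ \ne\ 0\ .
\]
So the matrix $(D_{\alpha,\br-\gamma})$ is triangular in the lexicographic order of $\alpha$ and $\gamma$, with a nonzero diagonal. Therefore
\[
 \prod_i(r_i+1)={\rm rank}\,D\le2\,{\rm rank}\,M\ ,
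\]
which proves (\ref{SNb}).

For part 1 of Lemma \ref{obs} we have $K=2$ and $\min(k_i,l_i)=1$. The link is not square iff $(k_1,l_1)\ne(k_2,l_2)$, that is, iff $k_1l_2\ne k_2l_1$. Take $\br=(1,1)$ and $0<p\le\Lambda$, so that $\rho_\br(p)$ is PPT. If it were separable, the range of $Q_\bz+Q_\br$ would contain a product vector $\Psi$ with $Q_\br\Psi\ne0$. Write $M_{\alpha\beta}=f_\alpha g_\beta$.

Under rotations of the two pairs, $f_{00}$, $g_{00}$ and $z$ become real analytic functions on the connected group $SU(2)\times SU(2)$. None of them vanishes identically, because the spaces of the two parties and the range of $Q_\br$ are irreducible. After a rotation and a rescaling we may thus assume $f_{00}=g_{00}=1$ and $z\ne0$.

Equation (\ref{Hankel}) with $\alpha+\beta=(1,0)$ and $(0,1)$ gives $f_{10}=g_{10}$ and $f_{01}=g_{01}$. Hence $M_{10,01}=M_{01,10}$, and (\ref{G}) gives $\kappa_{10}=\kappa_{01}$. On the other hand, $\xi_1$ is proportional to $\sqrt k\,|0,1\>-\sqrt l\,|1,0\>$, so
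\[
 \frac{\kappa_{10}}{\kappa_{01}}=\frac{l_1k_2}{k_1l_2}\ne1\ .
\]
This is a contradiction.

\section*{Appendix B}
\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}

Here we prove Lemma \ref{square}. For each type we give operators $W_{o|x}$ with property 1, and positive separable invariant operators $\omega_{ab}$ such that
\begin{equation}\label{dual}
 \Tr(\omega_{ab}W_{o|0})=\delta_{oa}\ ,\qquad \Tr(\omega_{ab}W_{o|1})=\delta_{ob}\ ,\qquad
 \omega_{00}+\omega_{11}=\omega_{01}+\omega_{10}\ .
\end{equation}
Let $\mathcal L$ be the span of the $\omega_{ab}$. It has dimension at most three and is mapped onto $\mathcal B$, which gives property 2.

For property 3, note that the numbers $y_{ab}=\Tr(\omega_{ab}Y)$ are nonnegative and satisfy $y_{00}+y_{11}=y_{01}+y_{10}$. Hence $y_{ab}=s_a+t_b$ for some $s_a$ and $t_b$. Shifting these by opposite constants we may take $\min_as_a=0$, and then $t_b\ge0$. On $\mathcal L$, the operator $Y$ defines the same functional as $\sum_as_aW_{a|0}+\sum_bt_bW_{b|1}$.

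\medskip\noindent{\it Type (a).}
Take the operators (\ref{W}). The following product vectors, which are the ones used in \cite{Breuer2}, give zero expectation values to two of them:
\[
\begin{array}{c|c|c}
 \mbox{vector}&\mbox{zero expectation}&ab\\ \hline
 |1,1\>\ot|j,j\>&W_{1|0},\ W_{0|1}&01\\
 |1,-1\>\ot|j,j\>&W_{0|0},\ W_{1|1}&10\\
 |1,0\>\ot|j,j\>&W_{0|0},\ W_{0|1}&11\\
 |1,0\>\ot|j,0\>&W_{1|0},\ W_{1|1}&00
\end{array}
\]
Indeed, the first vector lies in the range of $Q_0$, and the second is its partial time reversal. The last two have $\<S\>=0$. The third has total magnetic number $j$, so $Q_2$ annihilates it. The fourth is annihilated by $Q_1$, since the Clebsch--Gordan coefficient $\<1,0;j,0|j,0\>$ vanishes.

Let $\omega_{ab}$ be the twirl of the corresponding vector, scaled so that $\Tr(\omega_{ab}N)=1$. By (\ref{N}) the first two relations in (\ref{dual}) hold. The third follows because the $W_{o|x}$ span the invariant operators. Comparing dimensions, $\mathcal L$ contains all invariant Hermitian operators. A PPT state has a nonnegative table, so it is a nonnegative combination of the $\omega_{ab}$ and is separable.

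\medskip\noindent{\it Type (b).}
Write $v_{st}=v_s\ot v_t$ and $\rho=\sum_{s,t}c_{st}v_{st}$, so that $c_{st}=\Tr(\rho\,C_s\ot C_t)$. The partial time reversal exchanges $c_{st}$ with $c_{1-s,1-t}$. Let $\rho$ be PPT. Testing $\rho$ and its partial time reversal on the positive operators $C_1\ot C_1$, $Q_0\ot C_1$ and $C_1\ot Q_0$ gives
\begin{equation}\label{cst}
 c_{01}\ge-c\ ,\qquad c_{10}\ge-c\ ,\qquad\mbox{where}\quad c=\frac1d\min(c_{00},c_{11})\ge0\ .
\end{equation}
Define
\[
 w=d\,(v_{00}+v_{11})-v_{01}-v_{10}\ .
\]
By (\ref{cst}), $\rho-c\,w$ is a nonnegative combination of the separable states $v_{st}$. It remains to show that $w$ is separable.

Consider the product of the singlet of $A_1A_2$ and the singlet of $B_1B_2$. Its total spin is zero, so the two pairs have equal total spins. Its twirl therefore has $q_{01}=q_{10}=0$, that is, $c_{01}=c_{10}=-c_{11}/d$. A singlet state is invariant under time reversal, so also $c_{00}=c_{11}$. This separable twirl is thus a multiple of $w$. The multiple is positive, since $\Tr\,w=2d-2>0$. Hence PPT is sufficient.

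Finally, put
\begin{align*}
 W_{0|0}&=\tfrac1d\,C_0\ot C_0\ ,& W_{1|0}&=Q_0\ot C_1=C_0\ot C_1+\tfrac1d\,C_1\ot C_1\ ,\\
 W_{0|1}&=\tfrac1d\,C_1\ot C_1\ ,& W_{1|1}&=C_0\ot\Theta Q_0=C_0\ot C_1+\tfrac1d\,C_0\ot C_0\ ,
\end{align*}
and
\[
 \omega_{00}=w\ ,\qquad\omega_{11}=v_{01}+v_{10}\ ,\qquad\omega_{01}=d\,v_{00}\ ,\qquad\omega_{10}=d\,v_{11}\ .
\]
Property 1 and the relations (\ref{dual}) follow directly from (\ref{C}).

\section*{Appendix C}
\def\theequation{C.\arabic{equation}}
\setcounter{equation}{0}

Here we prove parts 2 and 3 of Lemma \ref{obs}.

\medskip\noindent{\it A cycle.}
Let the $i$th pair join the parties $i$ and $i+1$ (mod $L$). The cuts are the binary vectors with an even number of ones. Write $v_\bt=v_{t_1}\ot\ldots\ot v_{t_L}$, and let $\mathbf e_i$ be the $i$th unit vector. With $\epsilon=\min_i\lambda_i$ define
\begin{equation}
 \eta_\bt=\sum_{i=1}^Lv_{\bt\oplus\mathbf e_i}-\epsilon\,v_\bt\ .
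\end{equation}
Then $\Theta^\bs\eta_\bt=\eta_{\bt\oplus\bs}$. By (\ref{v1}) we have $v_1\ge\epsilon v_0$ on each pair. So if $t_i=0$ for some $i$, then $v_{\bt\oplus\mathbf e_i}\ge\epsilon v_\bt$, and hence $\eta_\bt\ge0$.

Let $\rho$ be the normalized $\eta_\bt$ with $\bt=(0,0,0,1,\ldots,1)$. For any cut $\bs$, the vector $\bt\oplus\bs$ has an odd number of zeros. Therefore $\rho$ is a PPT state.

Put $Y=I-Q_0$ on each pair, so that $\Tr(Yv_0)=0<\Tr(Yv_1)$. The operator $\eta_{(1,\ldots,1)}$ has a negative expectation value on $Y\ot\ldots\ot Y$. Thus $\rho$ is not multi-PPT. Moreover, every term of $\rho$ contains $v_0$ on the first or on the second pair, so
\begin{equation}\label{YY}
 \Tr(\rho\,Y_1Y_2)=0\ ,
\end{equation}
where $Y_i$ acts on the $i$th pair.

Suppose that $\rho$ is a mixture of product vectors $\Psi$. By (\ref{YY}), each of them satisfies $Y_1Y_2\Psi=0$. We show that the twirl of each $\Psi$ is multi-PPT. Then so is $\rho$, which is a contradiction.

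Write $\Psi=f\ot\Phi$, where $f$ is the vector of party 1. This party holds one particle of pair 1 and one of pair $L$. Since $L\ge3$, the operator $Y_2$ acts on $\Phi$ only.

If $Y_2\Phi=0$, the twirl of $\Psi$ is the product of $v_0$ on pair 2 and a separable invariant state of the other pairs. These pairs form a path, for which every $\bs$ is a cut. So the twirl is multi-PPT.

If $\chi=Y_2\Phi\ne0$, we use $Y_1(f\ot\chi)=0$. Contract $\chi$ on all its particles except that of pair 1, in such a way that the resulting vector $w$ is nonzero. Contract $f$ on its particle of pair $L$ with an arbitrary vector, and call the result $u$. Then $u\ot w$ lies in the range of $Q_0$. By (\ref{coh}), all such $u$ are proportional to one vector, so $f$ is a product. We may then split party 1 into two parties, and $\Psi$ is still a product vector. The cycle becomes a path, so the twirl is again multi-PPT.

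\medskip\noindent{\it Two square links.}
Let $W_{o|x},\mathcal L$ and $W'_{o|x},\mathcal L'$ be given by Lemma \ref{square} for the two links. The box (\ref{PRbox}) belongs to $\mathcal B\ot\mathcal B$. By property 2 there is a nonzero $\rho\in\mathcal L\ot\mathcal L'$ such that
\begin{equation}\label{PRrho}
 \Tr(\rho\;W_{o|x}\ot W'_{o'|x'})=\tfrac12\,\delta_{o\oplus o',\,xx'}\ .
\end{equation}
By property 3, $\Tr(\rho\,Y\ot Y')\ge0$ whenever each of $Y$ and $Y'$ is a projector $Q_\br$ of its link or the partial time reversal of one. Hence $\rho$ is positive, and it stays positive under the partial time reversal of either link or of both. After normalization it is a PPT state.

Each of the two links has an end which is not an end of the other. If $\rho$ were separable, it would be a sum of terms given by vectors $\phi\ot\chi\ot\phi'$. Here $\phi$ and $\phi'$ belong to these two ends, and $\chi$ to the remaining particles. By property 1, the operators
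\[
 E_{o|x}=\<\phi|W_{o|x}|\phi\>\ ,\qquad E'_{o|x}=\<\phi'|W'_{o|x}|\phi'\>
\]
are positive, and the sums $E=\sum_oE_{o|x}$ and $E'=\sum_oE'_{o|x}$ do not depend on $x$. So the operators $E^{-1/2}E_{o|x}E^{-1/2}$ form two measurements on the support of $E$, and likewise for $E'$. Applying them to the vector $(E\ot E')^{1/2}\chi$ shows that the array $\<\chi|E_{o|x}\ot E'_{o'|x'}|\chi\>$ is a nonnegative multiple of a quantum box.

It follows that (\ref{PRrho}) is a mixture of quantum boxes. By Tsirelson's bound \cite{Tsirelson}, its CHSH value is then at most $2\sqrt2$. But its CHSH value is 4, so $\rho$ is not separable.

\end{document}
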